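# Generic Subgame Perfection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic game with observed actions, compact action sets, and continuous payoffs may have no subgame-perfect equilibrium. The standard remedies add public randomization or atomless moves of Nature. We show that neither is needed for generic continuous payoffs when at least two players choose from intervals in every period, whether the horizon is finite or infinite. The result allows finitely many periods with a single mover or with finite action sets, and it covers the game form of the Harris–Reny–Robson counterexample. It has no smooth analogue: in one of the forms it covers, existence fails on an open set of $C^2$ payoffs.

## 1. The Setup

Economists routinely model prices, quantities, and investments as continuous choices, and solve the resulting dynamic games by subgame perfection. Yet Harris, Reny, and Robson (1995), hereafter HRR, show that such a game may have no subgame-perfect equilibrium, even with two periods and mixed strategies. They restore existence by adding a public randomization device. The device changes the game, so one would like to know how often it is needed. In this paper, we ask: does a typical continuous game have a subgame-perfect equilibrium as it stands?

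We study games with $n$ players and periods $t=1,2,\dots$ up to a horizon $T\le\infty$. In period $t$, the players observe all past actions and then move simultaneously. Player $i$ chooses from a nonempty compact metric space $A_{it}$, which is a singleton if she is inactive. There are no moves of Nature. With $A_t=\prod_iA_{it}$, payoffs are a function $u\colon\prod_tA_t\to\mathbb R^n$ that is continuous in the product topology. We fix the action sets and give payoffs the supremum norm. A property holds for **generic** $u$ if it holds on a countable intersection of open dense sets.

A variant of HRR's example shows what can go wrong. In period 1, player A chooses $a\in[-1,1]$ and player B chooses $b\in\{-1,1\}$. In period 2, players C and D choose $c,d\in\{-1,1\}$. With $s=(c+d)/2$, let
$$u_A=-ab-a^2-\tfrac12as+cd,\qquad u_B=\tfrac12(1+3b)s,\qquad u_C=ac,\qquad u_D=ad.$$
After any $a\ne0$, both C and D play the sign of $a$. So if B's action has mean $\beta$, then A earns $1-a\beta-a^2-|a|/2$ from $a\neq0$, and at most $1$ from $a=0$. By strict concavity, she does not mix. If she chooses $a\ne0$, then B matches its sign, and she would rather choose the opposite sign. If she chooses $a=0$, then her incentives require $|\beta|\le1/2$ and $c=d$ with probability one. Because C and D mix independently, they must then play pure actions. But now B earns $\pm2$ from one action and $\pm1$ from the other, so he will not mix. Hence no equilibrium exists.

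The example rests on a tie at $a=0$, and one might expect a perturbation of payoffs to remove it. However, ties cannot be perturbed away when actions are continuous. If C prefers one action after $a=-1$ and the other after $a=1$, she is indifferent somewhere in between. Moreover, subgame perfection requires an equilibrium after each of a continuum of histories, so even rare coincidences can occur in some subgame.

Nevertheless, Theorem 1 shows that equilibrium exists for generic payoffs in a wide class of game forms. Its proof leaves the ties in place. When two players have a continuum of actions, it finds mixed actions under which unresolved ties have probability zero, even after a unilateral deviation. Theorem 2 shows that the choice of topology matters, because nonexistence can survive every small smooth perturbation.

**Related literature.** We contribute to the literature on existence in infinite dynamic games. Equilibria exist with finite action sets (Fudenberg and Levine, 1983) and in deterministic games of perfect information (Harris, 1985; Hellwig and Leininger, 1987). HRR and Luttmer and Mariotti (2003) give counterexamples outside these classes. Closest to our paper are He and Sun (2020) and Barelli and Duggan (2021), who dispense with public randomization when Nature's moves are atomless. Their results hold for all continuous payoffs and allow history-dependent action sets, but they need an atomless shock wherever players move simultaneously. We treat games with simultaneous moves and no shocks, for which we know of no earlier generic existence result.

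Other work adds cheap talk (Manelli, 1996), studies approximate equilibria and their limits (Myerson and Reny, 2020), or requires information to be suitably continuous (Greinecker, Meier, and Podczeck, 2026). We keep both the extensive form and the exact solution concept.

Our proofs borrow several ideas. We use self-generation as in Abreu, Pearce, and Stacchetti (1990), and we treat continuation payoffs as an endogenous sharing rule as in Simon and Zame (1990). We use jointly controlled lotteries (Aumann and Maschler, 1995), regular equilibria (Harsanyi, 1973), and generic continuity (Fort, 1951). In Proposition 3(ii), we replace favorable tie-breaking with a nearby point at which the response is unique. Von Stengel and Zamir (2010) use this device in leadership games, and Lipnowski, Ravid, and Shishkin (2024) use it in persuasion.

## 2. Equilibrium and Continuation Values

We now define equilibrium and reduce its existence to a condition on consecutive periods. Let $H_t=\prod_{s<t}A_s$ be the set of period-$t$ histories, and let $\Omega_t=\prod_i\Delta A_{it}$ be the set of mixed action profiles.

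**Definition 1.** A strategy for player $i$ is a sequence of Borel maps $H_t\to\Delta A_{it}$. A strategy profile is a **(subgame-perfect) equilibrium** if, after every history, no player can raise her expected payoff by changing her strategy.

Let $G_t$ be the separable Banach space of continuous maps $\prod_{s\ge t}A_s\to\mathbb R^n$, with $G_{T+1}=\mathbb R^n$ if $T<\infty$. Its elements are the games that can start in period $t$. Fixing a history $h\in H_t$ turns $u$ into a subgame $u_h\in G_t$. Likewise, fixing $a\in A_t$ turns $g\in G_t$ into $g_a\in G_{t+1}$. Let $\operatorname{Box}(g)=\prod_i[\min g_i,\max g_i]$.

**Definition 2.** A **value correspondence** is a nonempty-valued correspondence $\Psi\colon G_t\rightrightarrows\mathbb R^n$ with closed graph such that $\Psi(g)\subseteq\operatorname{Box}(g)$ and $\Psi(g+c)=\Psi(g)+c$ for every constant $c\in\mathbb R^n$. It is **minimal** if it contains no other value correspondence.

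A value correspondence lists the payoffs we may promise in each subgame. The next definition says when those promises can be kept.

**Definition 3.** Say $\Psi_{t+1}$ **enforces** $\Psi_t$ on $R\subseteq G_t$ if there are Borel maps $\sigma(g,v)\in\Omega_t$ and $w(g,v,a)\in\Psi_{t+1}(g_a)$, defined for $g\in R$, $v\in\Psi_t(g)$, and $a\in A_t$, such that $\sigma(g,v)$ is a Nash equilibrium with payoff $v$ of the one-shot game $w(g,v,\cdot)$. Say $R$ is **large** if generic $u$ has $u_h\in R$ for every $h\in H_t$.

**Proposition 1 (Self-generation).** *Suppose value correspondences $(\Psi_t)$ are such that, in every period $t$, $\Psi_{t+1}$ enforces $\Psi_t$ on a large set. Then generic $u$ has an equilibrium.*

**Remark 1.** Public randomization would let $w$ take values in the convex hull of $\Psi_{t+1}(g_a)$. Definition 3 does not. Note also that a set containing generic games need not be large, since a large set must contain all subgames of $u$ at once.

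## 3. Generic Existence

In this section, we give conditions on the action sets under which Proposition 1 applies. Recall that a metric space is *perfect* if it has no isolated points.

**Definition 4.** A period is **rich** if at least two players have perfect action sets. It is **simple** if all action sets are finite, or if at most one player has more than one action. It is **lopsided** if one action set is perfect and the others are finite.

**Theorem 1 (Generic existence).** *Generic $u$ has a subgame-perfect equilibrium if both of the following conditions hold:*

*(i) Every period is rich or simple, except that the first may be lopsided and the last (if $T<\infty$) is unrestricted.*

*(ii) All but finitely many periods are rich.*

Condition (ii) is vacuous when the horizon is finite. Two special cases are immediate.

**Corollary 1 (Continuous choices).** *Suppose $n\ge2$ and every action set is a compact convex subset of a Euclidean space with more than one point. Then, for any $T\le\infty$, generic $u$ has an equilibrium.*

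**Corollary 2 (Two periods).** *Suppose $T=2$ and each first-period action set is finite or perfect. Then generic $u$ has an equilibrium.*

In particular, HRR's example and the example of Section 1 are exceptional within their own game forms.

### 3.1. Enforcing continuation values

Theorem 1 follows by backward induction from two propositions. The first is our main step.

**Proposition 2 (Rich periods).**

*(i) If period $t$ is rich, every minimal $\Psi_{t+1}$ enforces some value correspondence on a large set.*

*(ii) If $T=\infty$ and all periods from $t$ on are rich, there are value correspondences $(\Psi_s)_{s\ge t}$ such that each $\Psi_{s+1}$ enforces $\Psi_s$ on a large set.*

For intuition, consider part (i). A minimal value correspondence is single-valued on a dense set. So every continuation game is close to one of finitely many games whose values are unambiguous. Averaging over the nearby ones gives a continuous one-shot game, which has a Nash equilibrium. To carry out this averaging, we let two players run a jointly controlled lottery through nearly identical actions. We then perturb payoffs so that the lottery's outcome determines which of the nearby games is played. Ties remain at the boundaries between outcomes, but no player can make them likely on her own. A second perturbation makes the equilibrium regular, so that it survives all sufficiently small further changes in payoffs.

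Two difficulties remain. First, one round of this construction only makes ties unlikely. We therefore repeat it, recording each round as a constraint that later rounds must respect. Second, an infinite horizon has no last period from which to start. We handle this by working on games that depend on finitely many periods, and by using constraints that stay valid when later value correspondences shrink.

The other periods need no lottery.

**Proposition 3 (Other periods).**

*(i) If period $t$ is simple or is the last period, every $\Psi_{t+1}$ enforces some value correspondence on all of $G_t$.*

*(ii) If period 1 is lopsided, every minimal $\Psi_2$ enforces some value correspondence on a large set.*

For part (ii), we show that generically the player with a perfect action set never wants to cause a tie. Each action that causes one is strictly dominated, however ties are broken.

**Remark 2.** Theorem 1 does not cover every game form. In particular, we leave open lopsided periods with several active players in the middle of a game, and history-dependent action sets. Also, genericity refers to all continuous payoffs, so the theorem makes no claim about a subspace such as discounted sums of stage payoffs.

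## 4. Smooth Payoffs

Applications often assume smooth payoffs, and one may wish to perturb them only smoothly. In this section, we show that existence is then no longer generic.

We extend the example of Section 1 to three periods. In period 1, a fifth player chooses $h\in[-1,1]^{10}$. In period 2, A and B choose $a,b\in[-1,1]$. In period 3, C and D choose $c,d\in\{-1,1\}$. This form satisfies the hypotheses of Theorem 1.

Read $h$ as listing the values at $b=\pm1$ of five affine functions of $b$, denoted $\ell_A$, $\ell_{C,\pm1}$, and $\ell_{D,\pm1}$. Give the fifth player a payoff of zero and, with $s=(c+d)/2$, let
$$
\begin{aligned}
u_A&=-ab-a^2-\tfrac12as+cd+s\,\ell_A(b), & u_C&=c\,[a+b^3-b+\ell_{C,d}(b)],\\
u_B&=\tfrac12(1+3b)s+8b^2, & u_D&=d\,[a+b^3-b+\ell_{D,c}(b)].
\end{aligned}
$$

**Theorem 2 (Robust nonexistence).** *There is an $\varepsilon>0$ such that no payoff function within $\varepsilon$ of $u$ in the $C^2$ norm admits a subgame-perfect equilibrium.*

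The reason is that the first move can undo the perturbation. By Brouwer's theorem, some $h$ restores the ten ties on which the example relies. The remaining features of the example are strict inequalities on payoffs and their first two derivatives, and so they persist.

Thus, in a single game form, equilibrium exists for generic continuous payoffs but fails to exist on an open set of smooth ones.

## Appendix A. Proofs

We first collect notation and standard facts. We use the maximum norm on $\mathbb R^n$, the maximum metric on finite products, and the Prokhorov metric on probability measures. Open balls are denoted $B_r(\cdot)$. When the period $t$ is fixed, we write $A,A_i,\Omega,G,G'$ for $A_t,A_{it},\Omega_t,G_t,G_{t+1}$. We identify $G$ with the space of continuous maps $A\to G'$. For a bounded Borel function $\varphi$ on $A$, we write $\varphi(\sigma)$ and $\varphi(a_i,\sigma_{-i})$ for its expectations.

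A value correspondence $\Psi$ is locally bounded, hence compact-valued and upper hemicontinuous. Let $\underline w_i(x)$ and $\overline w_i(x)$ be the least and greatest $i$th coordinates in $\Psi(x)$. Then $\underline w_i$ is lower semicontinuous, while $\overline w_i$ and $\operatorname{diam}\Psi$ are upper semicontinuous. By compactness, the intersection of a chain of value correspondences is a value correspondence.

We use the following results.

- A one-shot game with compact metric action sets and continuous payoffs has a mixed Nash equilibrium (Glicksberg, 1952).
- An upper hemicontinuous correspondence with nonempty compact values, from a complete metric space to $\mathbb R^n$, is continuous on a dense set (Fort, 1951).
- A nonempty-valued correspondence with closed graph, from a metric space to a compact metric space, has a Borel selection. The same holds for a locally bounded one whose range has additional Euclidean factors. The selection can be chosen to minimize a given continuous function (Aliprantis and Border, 2006, Theorems 18.13 and 18.19).

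### A.1. Proofs for Section 2

*Proof of Proposition 1.* Let $R_t$ be the large sets, and let $\sigma_t,w_t$ be the enforcing maps. Generic $u$ has $u_h\in R_t$ for all $t$ and all $h\in H_t$. Fix such a $u$, choose $v(\varnothing)\in\Psi_1(u)$, and recursively define
$$v(h,a)=w_t(u_h,v(h),a)\in\Psi_{t+1}(u_{h,a}).$$
Let the players use $\sigma_t(u_h,v(h))$ at $h$. These strategies are Borel.

Starting from any history $h$, the promised value $v$ is a martingale under these strategies. Under any deviation by player $i$, its coordinate $v_i$ is a supermartingale. At every history $h'$ we have $v(h')\in\operatorname{Box}(u_{h'})$. So $v$ equals the realized payoff at the end of the game if $T<\infty$. If $T=\infty$, it converges uniformly to the realized payoff, because $u$ is uniformly continuous. Hence player $i$ obtains $v_i(h)$ by conforming and at most $v_i(h)$ by deviating. ∎

The next lemma records a standard property of minimal correspondences.

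**Lemma 1.** *Every value correspondence contains a minimal one. If $\Psi$ is minimal and $w\in\Psi(x)$, there are $x_k\to x$ and $w_k\to w$ with $\Psi(x_k)=\{w_k\}$.*

*Proof.* The first claim follows from Zorn's lemma. For the second, restrict attention to the closed subspace of games that vanish at some fixed play. Value correspondences on this subspace extend uniquely by translation, so the restriction of $\Psi$ is minimal.

Let $x$ be a continuity point of the restriction, and suppose $\Psi(x)$ contains distinct points $w,w'$. Take an open ball $W\ni w$ whose closure omits $w'$. Then $\Psi(y)\not\subseteq W$ for all $y$ in some open set $U\ni x$. Deleting $U\times W$ from the graph contradicts minimality. So $\Psi$ is single-valued on a dense set, by Fort's theorem. The closure of the graph of $\Psi$ over its single-valued points therefore defines a value correspondence contained in $\Psi$. By minimality, it equals $\Psi$. ∎

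### A.2. Proofs for Section 3

Fix a period and a value correspondence $\Psi$ on $G'$. A **$\delta$-test** at $g\in G$ is a continuous one-shot game $\varphi\colon A\to\mathbb R^n$ such that
$$\varphi(a)\in\operatorname{co}\bigcup_{x\in B_\delta(g_a)}\Psi(x)\qquad\text{for all }a\in A.$$
Tests exist for every $\delta>0$, by a partition of unity. They satisfy $\|\varphi\|\le\|g\|+\delta$.

A **constraint** is a closed set $\Sigma\subseteq G\times\Omega$ that is invariant under adding constants to the game. It is **admissible** for $\Psi$ if each $g\in G$ has some $\delta>0$ with the following property:
$$\text{every $\delta$-test at $g$ has a Nash equilibrium $\sigma$ with } B_\delta(g)\times B_\delta(\sigma)\subseteq\Sigma. \tag{1}$$
The trivial constraint $G\times\Omega$ is admissible, by Glicksberg's theorem. If (1) holds at $g$, it holds with $\delta/2$ throughout $B_{\delta/2}(g)$. So a single $\delta$ serves any compact set of games. Shrinking $\Psi$ removes tests, and so it preserves admissibility.

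Let $\mathcal E[\Sigma,\Psi](g)$ be the set of pairs $(\sigma,v)$ such that $(g,\sigma)\in\Sigma$ and $(\sigma,v)=\lim_k(\sigma^k,\varphi^k(\sigma^k))$, where each $\sigma^k$ is a Nash equilibrium of some $(1/k)$-test $\varphi^k$ at $g$. Let $V[\Sigma,\Psi](g)$ be the set of the associated payoffs $v$. Both sets shrink when $\Sigma$ or $\Psi$ does.

**Lemma 2.** *(i) If $\Sigma$ is admissible for $\Psi$, then $\mathcal E[\Sigma,\Psi]$ is nonempty-valued with closed graph, and $V[\Sigma,\Psi]$ is a value correspondence.*

*(ii) Suppose value correspondences $\Psi^k$ decrease to $\Psi$, and $(\sigma,v)\in\mathcal E[G\times\Omega,\Psi^k](g)$ for every $k$. Then, for all $i$ and $a_i$,*
$$\int\underline w_i(g_a)\,d\sigma\le v_i\le\int\overline w_i(g_a)\,d\sigma
\qquad\text{and}\qquad
\int\underline w_i(g_{a_i,a_{-i}})\,d\sigma_{-i}\le v_i .$$

*Proof.* (i) Nonemptiness follows from (1) and compactness. The graph is closed because $\Sigma$ is closed and a $(\delta/2)$-test at a game within $\delta/2$ of $g$ is a $\delta$-test at $g$. A $\delta$-test takes values within $\delta$ of $\operatorname{Box}(g)$, and adding a constant to $g$ adds it to the tests. So $V[\Sigma,\Psi]$ is a value correspondence.

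(ii) Choose $(1/k)$-tests $\varphi^k$ for $\Psi^k$, with Nash equilibria $\sigma^k\to\sigma$ and $\varphi^k(\sigma^k)\to v$. If $x_k\to x$ and $w_k\in\Psi^k(x_k)$, every limit point of $(w_k)$ lies in $\Psi(x)$. Hence, whenever $a^k\to a$, every limit point of $\varphi^k_i(a^k)$ lies in $[\underline w_i(g_a),\overline w_i(g_a)]$. Skorokhod's representation theorem and Fatou's lemma now give the first two inequalities. The same argument, applied to $\varphi_i^k(a_i,\sigma^k_{-i})\le\varphi_i^k(\sigma^k)$, gives the third. ∎

The next lemma makes an equilibrium of a finite game survive when each action is replaced by a set of similar actions.

**Lemma 3.** *Let $D=\prod_iD_i$ be finite, with $|D_1|=|D_2|\ge\max\{2,|D_i|\}$ for all $i$. Let $p$ be a completely mixed Nash equilibrium of a game $E^0\colon D\to\mathbb R^n$, and let $e,\kappa>0$. Then $p$ is a Nash equilibrium, with the same payoff, of some game $E$ with $\|E-E^0\|<e$ for which the following holds for all small enough $\eta>0$.*

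*Suppose each $d_i\in D_i$ belongs to a compact metric space $N(d_i)$, with these spaces disjoint for each $i$, and write $N(d)=\prod_iN(d_i)$. Suppose $\psi\colon\bigcup_dN(d)\to\mathbb R^n$ is continuous and*
$$\psi_i(a)\le E_i(d)+\eta,\qquad \psi_i(d_i,a_{-i})\ge E_i(d)-\eta\qquad\text{for all } i,\ d,\text{ and } a\in N(d). \tag{2}$$
*Then $\psi$ has a Nash equilibrium $\sigma$ with $\sum_{i,d_i}|\sigma_i(N(d_i))-p_i(d_i)|\le\kappa$.*

*Proof.* Fix a reference action $d_i^0$ for each player. Describe a mixed profile $q$ near $p$ by the coordinates $y_{i,d_i}=q_i(d_i)-p_i(d_i)$ for $d_i\ne d_i^0$. For a game $E$, let
$$\Gamma_{i,d_i}(y)=E_i(d_i,q_{-i})-E_i(d_i^0,q_{-i}).$$

List the coordinates player by player, and let $k=|D_1|-1$. Each player has at most $k$ coordinates, and the list has at least $2k$. So the cyclic shift by $k$ sends each coordinate $(i,d_i)$ to a coordinate $(j,d_j')$ with $j\ne i$. Let $P$ be its permutation matrix. Define $E$ by adding $s[\mathbf 1_{d_j=d_j'}-p_j(d_j')]$ to $E_i^0(d_i,d_{-i})$ for each such pair. This change leaves every payoff against $p_{-i}$ intact, and it adds $sP$ to the Jacobian of $\Gamma$ at $0$. Because $P$ is invertible, the determinant of the new Jacobian $L$ is a nonzero polynomial in $s$. Choose $s\in(0,e)$ such that $L$ is invertible.

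We have $\Gamma(y)=Ly+o(|y|)$. Take a closed ball $Y$ about $0$ whose radius $\xi$ is so small that each $y\in Y$ describes a mixed profile within $\kappa$ of $p$ in total absolute difference, and $|y-L^{-1}\Gamma(y)|\le\xi/2$. Let $\eta$ satisfy $2\eta\|L^{-1}\|\le\xi/2$.

Given $y\in Y$ and measures $\tau_{i,d_i}\in\Delta N(d_i)$, define
$$\sigma_i=\sum_{d_i}q_i(d_i)\tau_{i,d_i},\qquad W_{i,d_i}=\max_{a_i\in N(d_i)}\psi_i(a_i,\sigma_{-i}).$$
The function $W_{i,d_i}$ is continuous in $(y,\tau)$, and by (2) it is within $\eta$ of $E_i(d_i,q_{-i})$. Therefore
$$y'=y-L^{-1}\big(W_{i,d_i}-W_{i,d_i^0}\big)_{i,d_i}\in Y.$$
Map $(y,\tau)$ to the set of all $(y',\tau')$ in which each $\tau'_{i,d_i}$ is concentrated on the maximizers defining $W_{i,d_i}$. This correspondence has a closed graph and nonempty convex values, so the Kakutani–Fan–Glicksberg theorem gives a fixed point. There, $W_{i,d_i}$ does not depend on $d_i$, and $\sigma_i$ attains this common value. So $\sigma$ is as required. ∎

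Say a pair $(g,\sigma)\in G\times\Omega$ is **$\varepsilon$-clean** for $\Psi$ if
$$\sigma_{-i}\{a_{-i}:\operatorname{diam}\Psi(g_{a_i,a_{-i}})\ge\varepsilon\}<\varepsilon\qquad\text{for all $i$ and all }a_i\in A_i.$$
The left side is upper semicontinuous in $(g,\sigma,a_i)$, and $A_i$ is compact. So the $\varepsilon$-clean pairs form an open set. A pair stays clean if we raise $\varepsilon$, shrink $\Psi$, or add a constant to $g$.

The following lemma performs one round of the construction described in Section 3.1. It allows continuation values to be refined along the way, as the infinite horizon requires.

**Lemma 4.** *Let the period be rich, let $X\subseteq G'$ be a linear subspace containing the constants, and let $\mathcal P$ be a collection of value correspondences on $G'$ with the following property:*

*(∗) For all $\Psi\in\mathcal P$, $x\in X$, and $\eta>0$, there are $\Psi'\in\mathcal P$ with $\Psi'\subseteq\Psi$, and $x'\in X\cap B_\eta(x)$, such that $\operatorname{diam}\Psi'(x')<\eta$.*

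*Let $\Sigma$ be admissible for some $\Psi\in\mathcal P$. Let $K$ be a compact metric space, let $g\colon K\times A\to X$ be continuous, and let $\varepsilon>0$. Then there are $\tilde\Psi\in\mathcal P$ with $\tilde\Psi\subseteq\Psi$, a constraint $\tilde\Sigma\subseteq\Sigma$ admissible for $\tilde\Psi$, and a continuous $\tilde g\colon K\times A\to X$ with $\|\tilde g-g\|<\varepsilon$ such that, writing $\tilde g_h=\tilde g(h,\cdot)\in G$:*

*(i) For every $h\in K$, every pair $(\tilde g_h,\sigma)\in\tilde\Sigma$ is $\varepsilon$-clean for $\tilde\Psi$.*

*(ii) If $K=\{h\}$, then $\operatorname{diam}V[\tilde\Sigma,\tilde\Psi](\tilde g_h)<\varepsilon$.*

*Proof.* Label the players so that $A_1$ and $A_2$ are perfect. Let $M=\|g\|+1$. Choose $\delta$ such that (1) holds at every $g_h$, and choose $e>0$ with $15e<\min\{\varepsilon,\delta,1\}$.

**Step 1: A continuous game.** The range of $g$ is compact. Applying (∗) finitely many times gives $\Psi^1\in\mathcal P$ with $\Psi^1\subseteq\Psi$, and points $x_1,\dots,x_J\in X$ within $e$ of this range, such that the balls $B_e(x_j)$ cover the range and $\operatorname{diam}\Psi^1(x_j)<e$. Pick $w^j\in\Psi^1(x_j)$, so that $|w^j|\le M$.

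Take a continuous partition of unity $\lambda=(\lambda_j)_j$ on $K\times A$ such that $\lambda_j(h,a)>0$ only if $g(h,a)\in B_e(x_j)$. Then $\varphi^h(a)=\sum_j\lambda_j(h,a)w^j$ is a $\delta$-test at $g_h$. So it has a Nash equilibrium $\tau^h$ with
$$B_\delta(g_h)\times B_\delta(\tau^h)\subseteq\Sigma. \tag{3}$$

Let $\kappa=e/(30JM)$. Call a probability vector $\ell\in\mathbb R^J$ *acceptable* at $(h,a)$ if $\|\ell-\lambda(h,a)\|_1<\kappa$, and $\ell_j>0$ only if $g(h,a)\in B_e(x_j)$. The acceptable vectors at a point form a convex set that contains $\lambda(h,a)$ and some rational vector. Each vector is acceptable on an open set. By compactness, there are therefore an integer $m\ge1/\kappa$ and an $r>0$ such that every subset of $K\times A$ of diameter at most $r$ has a common acceptable vector with entries in $\frac1m\mathbb Z$. On such a subset, $\lambda$ varies by less than $2\kappa$ in $\|\cdot\|_1$, and $g$ varies by less than $2e$.

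**Step 2: Finite supports.** Cover $K$ by finitely many nonempty closed sets $K_\alpha$ of diameter at most $r$, using one set if $K$ is a singleton. Fix $h_\alpha\in K_\alpha$, and write $\varphi^\alpha=\varphi^{h_\alpha}$, $\tau^\alpha=\tau^{h_\alpha}$, and $v^\alpha=\varphi^\alpha(\tau^\alpha)$.

We choose finite sets $D_i^\alpha\subseteq A_i$, full-support distributions $p_i^\alpha$ on them, and a closed ball $N(d_i)$ of positive radius about each $d_i\in D_i^\alpha$. We call these balls *cells*. Let $C_\alpha^0$ be the set of $\sigma\in\Omega$ with $\sigma_i(N(d_i))=p_i^\alpha(d_i)$ for all $i$ and $d_i\in D_i^\alpha$. We require the following properties.

- (a) Cells have diameter at most $r$. For given $i$ and $\alpha$, they are disjoint. For $i\in\{1,2\}$, they are also disjoint across different $\alpha$.
- (b) We have $|D_1^\alpha|=|D_2^\alpha|\ge|D_i^\alpha|$ for all $i$. For $i\in\{1,2\}$, the set $D_i^\alpha$ is divided into *groups* of $m$ equally likely points, numbered $1,\dots,m$. The union of a group's cells has diameter at most $r$.
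- (c) Every $\sigma\in C_\alpha^0$ is within $\delta/2$ of $\tau^\alpha$. Moreover, $\varphi^\alpha_i(a_i,\sigma_{-i})$ is less than $v_i^\alpha+e$ for every $a_i$, and is greater than $v_i^\alpha-e$ if $a_i$ lies in a cell of $D_i^\alpha$.

To make this choice, approximate each $\tau_i^\alpha$ by finitely many point masses in its support. All points of that support are best responses in $\varphi^\alpha$. Split the masses of players 1 and 2 until they have equally many, and at least as many as any other player. Spread each of these two players' masses evenly over $m$ very close points that have not been used before, which is possible because $A_1$ and $A_2$ are perfect. Finally, take the cells small. Property (c) holds by continuity of $\varphi^\alpha$ if these approximations are fine enough.

Write $D^\alpha=\prod_iD_i^\alpha$. Let $C_\alpha$ be the compact set of profiles that are concentrated on the cells of $D^\alpha$ and satisfy $\sum_{i,d_i}|\sigma_i(N(d_i))-p_i^\alpha(d_i)|\le\kappa$.

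**Step 3: The lottery.** The sets $K_\alpha\times N(d)$, for all $\alpha$ and $d\in D^\alpha$, are closed, disjoint, and of diameter at most $r$. Each has a common acceptable vector with entries in $\frac1m\mathbb Z$, which stays acceptable on a neighborhood. Interpolate between these vectors and $\lambda$ on disjoint neighborhoods. We obtain a continuous $\tilde\lambda$ that is acceptable everywhere, and is constant with entries in $\frac1m\mathbb Z$ on each $K_\alpha\times N(d)$.

For $i\in\{1,2\}$, Tietze's theorem gives a continuous $\theta_i\colon A_i\to\mathbb R$ that equals $(k+\frac14)/m$ on the cell of the $k$th point of every group. Let $\theta(a)=\theta_1(a_1)+\theta_2(a_2)$ modulo $1$.

A probability vector $\ell$ divides the circle $\mathbb R/\mathbb Z$ into consecutive half-open intervals $I_1(\ell),\dots,I_J(\ell)$, starting at $0$, of lengths $\ell_1,\dots,\ell_J$. Consider the arc of length $1/(2m)$ centered at $\theta(a)$, and let $\rho_j(h,a)$ be the fraction of it that lies in $I_j(\tilde\lambda(h,a))$. The functions $\rho_j$ are continuous and sum to one, and $\rho_j>0$ only where $\tilde\lambda_j>0$. Say $(h,a)$ *draws* $j$ if $\rho_j(h,a)=1$. Define
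$$f(h,a)=\sum_j\rho_j(h,a)w^j.$$
On $N(d)$, the function $\theta$ is constant and lies midway between two consecutive multiples of $1/m$. Hence all points of $K_\alpha\times N(d)$ draw the same index. Let $F^\alpha(d)$ be the value of $f$ there.

We claim that, for all $h\in K_\alpha$, $\sigma\in C_\alpha$, $i$, and $a_i\in A_i$,
$$\sigma_{-i}\{a_{-i}:(h,a)\text{ draws no index}\}\le e/(3M), \tag{4}$$
$$f_i(h,a_i,\sigma_{-i})<v_i^\alpha+2e, \tag{5}$$
$$f_i(h,a_i,\sigma_{-i})>v_i^\alpha-2e\quad\text{if $a_i$ lies in a cell of }D_i^\alpha. \tag{6}$$

Choose a player $i'\in\{1,2\}$ other than $i$. Fix arbitrary actions for everyone but $i'$. Fix also a group in $D_{i'}^\alpha$ and one action from each of its cells. This gives profiles $a^1,\dots,a^m$ for which the points $\theta(a^k)$ are equally spaced on the circle. Let $\ell=\lambda(h_\alpha,a^1)$. Each $\tilde\lambda(h,a^k)$ is within $3\kappa$ of $\ell$ in $\|\cdot\|_1$, so the endpoints of the corresponding intervals differ by at most $3\kappa$.

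If $\theta(a^k)$ is more than $4\kappa$ from all endpoints of the intervals $I_j(\ell)$, then $(h,a^k)$ draws the index $j$ with $\theta(a^k)\in I_j(\ell)$. At most $J(8\kappa m+1)\le9J\kappa m$ values of $k$ fail this condition. Also, the number of points $\theta(a^k)$ in $I_j(\ell)$ is within one of $m\ell_j$. So the average of $f(h,a^k)$ over $k$ is within $18J\kappa M+JM/m\le 19J\kappa M$ of $\sum_j\ell_jw^j$. The average of $\varphi^\alpha(a^k)$ is within $2\kappa M$ of the same vector.

Now take $\sigma^0\in C_\alpha^0$. Then $\sigma^0_{i'}$ is a mixture of uniform distributions on $m$-tuples of the kind just considered. So, against $\sigma^0_{-i}$, no index is drawn with probability at most $9J\kappa$, and
$$|f(h,a_i,\sigma^0_{-i})-\varphi^\alpha(a_i,\sigma^0_{-i})|\le21J\kappa M.$$
Any $\sigma\in C_\alpha$ becomes some $\sigma^0\in C_\alpha^0$ when we reset its cell probabilities. Doing so changes the probability of any event by at most $\kappa$, and the expectation of $f$ by at most $\kappa M$. Since $10J\kappa=e/(3M)$ and $22J\kappa M<e$, claims (4)–(6) follow from (c). We also see that $C_\alpha\subseteq B_\delta(\tau^\alpha)$.

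**Step 4: Bonuses.** Define a game on $D^\alpha$ by
$$E_i^0(d)=F_i^\alpha(d)+v_i^\alpha+6e-F_i^\alpha(d_i,p_{-i}^\alpha).$$
Every action of player $i$ earns $v_i^\alpha+6e$ against $p^\alpha_{-i}$. By (5) and (6), $E_i^0-F_i^\alpha$ lies in $(4e,8e)$. Let $E^\alpha$ be the game given by Lemma 3. Then $\beta_i^\alpha=E_i^\alpha-F_i^\alpha$ lies in $(3e,9e)$, and $\|E^\alpha\|\le2M$. Fix $\eta\in(0,e/2)$ small enough for that lemma to apply to every $\alpha$.

For each cell, take a continuous $\pi_{d_i}\colon A_i\to[0,1]$ that equals one at $d_i$ and vanishes outside $N(d_i)$. For each $\alpha$ and $d_{-i}\in D^\alpha_{-i}$, set
$$b_i(a)=\sum_{d_i\in D_i^\alpha}\beta_i^\alpha(d_i,d_{-i})\,\pi_{d_i}(a_i)\qquad\text{for }a\in A_i\times N(d_{-i}).$$
For fixed $i$, these closed domains are disjoint by (a), because player 1 or player 2 is among $i$'s opponents. Extend $b_i$ to a continuous function $A\to[0,9e]$.

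**Step 5: The perturbation.** By upper hemicontinuity, $\Psi^1(y)\subseteq B_e(w^j)$ for all $y$ near $x_j$. Applying (∗) once for each $j$ therefore gives $\tilde\Psi\in\mathcal P$ with $\tilde\Psi\subseteq\Psi^1$, and $y_j\in X\cap B_e(x_j)$, such that $\tilde\Psi(y_j)\subseteq B_e(w^j)$ and $\operatorname{diam}\tilde\Psi(y_j)<\eta$. Add a constant of norm less than $e$ to $y_j$ to obtain $z_j\in X$ with
$$w^j\in\tilde\Psi(z_j)\subseteq B_\eta(w^j).$$
Define
$$\tilde g(h,a)=\sum_j\rho_j(h,a)z_j+b(a).$$
If $\rho_j(h,a)>0$, then $\|z_j-g(h,a)\|<3e$. Hence $\|\tilde g-g\|\le12e$.

Choose $\delta'\in(0,e)$ such that $\tilde\Psi$ maps $B_{\delta'}(z_j)$ into $B_\eta(w^j)$ for every $j$. Let $h\in K_\alpha$, and let $\psi$ be a $\delta'$-test at $\tilde g_h$ for $\tilde\Psi$. Then $\|\psi\|\le M$, and
$$|\psi(a)-f(h,a)-b(a)|<\eta\qquad\text{whenever $(h,a)$ draws an index.} \tag{7}$$

We claim that $\psi$ has a Nash equilibrium in $C_\alpha$. For $a\in N(d)$ with $d\in D^\alpha$, we have $f_i(h,a)+b_i(a)=F_i^\alpha(d)+\beta_i^\alpha(d)\pi_{d_i}(a_i)$. So (7) implies (2). By Lemma 3, the restriction of $\psi$ to the cells of $D^\alpha$ has a Nash equilibrium $\sigma\in C_\alpha$. Since player $i$ can choose the center of a cell, her payoff in it is at least
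$$v_i^\alpha+6e-2M\kappa-\eta>v_i^\alpha+5e.$$
Against $\sigma_{-i}$, an action outside her cells earns no bonus. By (4), (5), and (7), it pays less than
$$v_i^\alpha+2e+\eta+2M\cdot\frac{e}{3M}<v_i^\alpha+4e.$$
The claim follows.

**Step 6: The new constraint.** Consider the compact set $Q_\alpha=\{(\tilde g_h,\sigma):h\in K_\alpha,\ \sigma\in C_\alpha\}$. Its members have three properties.

First, they lie in the interior of $\Sigma$. This follows from (3), because $\|\tilde g_h-g_{h_\alpha}\|\le14e<\delta$ and $C_\alpha\subseteq B_\delta(\tau^\alpha)$.

Second, they are $e$-clean for $\tilde\Psi$. This follows from (4), because $\operatorname{diam}\tilde\Psi(\tilde g(h,a))<\eta$ whenever an index is drawn.

Third, with $\underline w_i$ and $\overline w_i$ defined from $\tilde\Psi$,
$$v_i^\alpha-3e<\int\underline w_i(\tilde g(h,a))\,d\sigma\le\int\overline w_i(\tilde g(h,a))\,d\sigma<v_i^\alpha+12e. \tag{8}$$
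This follows from (5), (6), and $0\le b_i\le9e$, because an index is drawn $\sigma$-almost surely.

Each property is an open condition on the pair. Choose $\gamma\in(0,\delta')$ such that all three hold on the closed $\gamma$-neighborhood of each $Q_\alpha$. For $g'\in G$, let $r_\alpha(g')$ be the distance from $g'$ to $\{\tilde g_h+c:h\in K_\alpha,\ c\in\mathbb R^n\}$. Define
$$\tilde\Sigma=\Big\{(g',\sigma)\in\Sigma:\min_\alpha r_\alpha(g')\ge\tfrac\gamma4\Big\}\ \cup\ \bigcup_\alpha\Big\{(g',\sigma):r_\alpha(g')\le\tfrac\gamma2,\ \operatorname{dist}(\sigma,C_\alpha)\le\gamma\Big\}.$$
This set is a constraint, and it lies in $\Sigma$ by the first property.

To verify admissibility, take any $g'\in G$. If $\min_\alpha r_\alpha(g')>\gamma/4$, then $\tilde\Sigma$ agrees with $\Sigma$ near $g'$, and $\Sigma$ is admissible for $\tilde\Psi$. Otherwise, $\|g'-c-\tilde g_h\|<\gamma/2$ for some $\alpha$, $h\in K_\alpha$, and constant $c$. For small $\delta''$, subtracting $c$ from any $\delta''$-test at $g'$ gives a $\delta'$-test at $\tilde g_h$. By Step 5, the test has a Nash equilibrium $\sigma\in C_\alpha$, and $B_{\delta''}(g')\times B_{\delta''}(\sigma)\subseteq\tilde\Sigma$.

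Finally, a pair $(\tilde g_h,\sigma)\in\tilde\Sigma$ cannot belong to the first set in the definition of $\tilde\Sigma$. Up to a constant, it is therefore within $\gamma$ of some $Q_\alpha$, which gives (i). If $K$ is a singleton, then (8) and Lemma 2(ii) bound the diameter in (ii) by $15e<\varepsilon$. ∎

We now iterate the lemma.

*Proof of Proposition 2.* We prove part (ii) first.

A *scheme* is a finite list of constraints $\Sigma_t,\dots,\Sigma_L$ in which each $\Sigma_s$ is admissible for $\Psi_{s+1}$, where
$$\Psi_s=\operatorname{Box}\ \text{ for } s>L,\qquad \Psi_s=V[\Sigma_s,\Psi_{s+1}]\ \text{ for } t\le s\le L.$$
A *refinement* is a scheme that is at least as long and has weakly smaller constraints in periods $t,\dots,L$. It has weakly smaller $\Psi_s$ in every period. Appending a trivial constraint yields a refinement. So does replacing one constraint by a smaller admissible one. In both cases, the earlier constraints stay admissible because their continuation values only shrink.

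Let $X_s^N\subseteq G_s$ be the subspace of games that do not depend on actions after period $N$.

*Claim.* Given a scheme, $s\ge t$, $x\in X_s^N$, and $\eta>0$, there are a refinement and an $x'\in X_s^N\cap B_\eta(x)$ such that the refinement has $\operatorname{diam}\Psi_s(x')<\eta$ and changes no existing constraint before period $s$.

If $s>N$, then $x$ is constant and $\Psi_s(x)$ is already a singleton. For $s\le N$, we argue by backward induction. Lengthen the scheme so that $L\ge s$. Let $\mathcal P$ consist of the correspondences $\Psi_{s+1}$ of all refinements that leave $\Sigma_t,\dots,\Sigma_s$ unchanged. The claim for $s+1$ gives (∗) with $X=X_{s+1}^N$. Apply Lemma 4(ii) to $x$, take a refinement of this kind that induces $\tilde\Psi$, and replace $\Sigma_s$ by $\tilde\Sigma$. This proves the claim.

Because payoffs are uniformly continuous, $\bigcup_NX_1^N$ contains a countable set $U$ that is dense in $G_1$. Enumerate the triples $(s,k,u)$ with $s\ge t$, $k\in\mathbb N$, and $u\in U$. Start from a scheme with one trivial constraint, and treat the triples in order. For $(s,k,u)$ with $u\in X_1^N$, lengthen the current scheme so that $L\ge s$. Apply Lemma 4 with $K=H_s$, $g(h,a)=u_{h,a}$, and $\varepsilon=1/k$, taking $X$ and $\mathcal P$ as above. We obtain a refinement, and a payoff function $\tilde u$ within $1/k$ of $u$, such that every pair $(\tilde u_h,\sigma)\in\Sigma_s$ with $h\in H_s$ is $(1/k)$-clean for $\Psi_{s+1}$.

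Index the resulting schemes by superscripts $l$. Define
$$\Psi_s^\infty=\bigcap_l\Psi_s^l,\qquad \mathcal E_s=\bigcap_l\mathcal E[\Sigma_s^l,\Psi_{s+1}^l],$$
where $l$ ranges over the schemes that reach period $s$. Then $\Psi_s^\infty$ is a value correspondence and $\mathcal E_s$ has a closed graph. By compactness, $\Psi_s^\infty(g)$ is the set of payoffs appearing in $\mathcal E_s(g)$.

Let $O_{s,k}$ be the set of $g\in G_s$ such that, for some $l$, every pair $(g,\sigma)\in\Sigma_s^l$ is $(1/k)$-clean for $\Psi^l_{s+1}$. This set is open, because $\Sigma_s^l$ is closed and $\Omega_s$ is compact. Since $H_s$ is compact, the set
$$\{u\in G_1:u_h\in O_{s,k}\text{ for all }h\in H_s\}$$
is open too. It is dense, because it contains the function $\tilde u$ built for each triple $(s,k',u)$ with $k'\ge k$. Therefore $R_s=\bigcap_kO_{s,k}$ is large.

Take $g\in R_s$ and $(\sigma,v)\in\mathcal E_s(g)$. The pair $(g,\sigma)$ is $(1/k)$-clean for $\Psi_{s+1}^\infty$ for every $k$. So, for all $i$ and $a_i$, the set $\Psi_{s+1}^\infty(g_{a_i,a_{-i}})$ is a singleton for $\sigma_{-i}$-almost every $a_{-i}$. By Fubini's theorem, $\Psi_{s+1}^\infty(g_a)$ is also a singleton $\sigma$-almost surely. Let $\omega$ be any Borel selection of $\Psi_{s+1}^\infty$. By Lemma 2(ii), $\sigma$ is a Nash equilibrium with payoff $v$ of the game $a\mapsto\omega(g_a)$. Choose a Borel $\sigma(g,v)$ with $(\sigma(g,v),v)\in\mathcal E_s(g)$, and set $w(g,v,a)=\omega(g_a)$. These maps show that $\Psi_{s+1}^\infty$ enforces $\Psi_s^\infty$ on $R_s$.

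For part (i), Lemma 1 gives (∗) with $X=G_{t+1}$ and $\mathcal P=\{\Psi_{t+1}\}$. Let $U$ be any countable dense subset of $G_1$, and start from the trivial constraint in period $t$. Apply Lemma 4 successively to the triples $(t,k,u)$ as above. This gives decreasing admissible constraints $\Sigma_t^l$. Set $\Psi_{t+1}^l=\Psi_{t+1}$ and $\Psi_t^l=V[\Sigma_t^l,\Psi_{t+1}]$. The last three paragraphs then apply with $s=t$. ∎

*Proof of Proposition 3.* Write $\Psi=\Psi_{t+1}$.

(i) In each case, we give a nonempty-valued, locally bounded correspondence on $G$ with closed graph. Its payoffs form the required value correspondence, and a Borel selection provides the enforcing maps.

In the last period, $\Psi(c)=\{c\}$, and we take the Nash equilibria of $g$ with their payoffs. If $A$ is finite, we take all triples $(w,\sigma,v)$ in which $w\in\prod_a\Psi(g_a)$ and $\sigma$ is a Nash equilibrium of $w$ with payoff $v$.

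If only player $i$ moves, we take all pairs $(a,v)$ with $v\in\Psi(g_a)$ and $v_i\ge\sup_{a'}\underline w_i(g_{a'})$. Such a pair exists, since we can maximize $v_i$ over the compact graph of $a\mapsto\Psi(g_a)$. The correspondence has a closed graph because the supremum is lower semicontinuous in $g$. To enforce $v$, have player $i$ choose $a$, promise $v$ after $a$, and promise her worst element of $\Psi(g_{a'})$ after any $a'\ne a$.

(ii) Let player 1 have the perfect action set. Write $a$ for her action and $b$ for the others' profile, which takes finitely many values. Say $a'$ *beats* $a$ in $g$ if $\underline w_1(g_{a',b})>\overline w_1(g_{a,b})$ for every $b$. Let $O_k$ be the set of games in which every $a$ with $\max_b\operatorname{diam}\Psi(g_{a,b})\ge1/k$ is beaten. The diameter condition is closed in $(g,a)$, and being beaten is open in $(g,a)$. Since her action set is compact, $O_k$ is open.

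To see that $O_k$ is dense, fix $g$ and $e>0$. For each $a$ and $b$, choose an open ball $U_{a,b}$ about $g_{a,b}$, of radius less than $e$, on which $\overline w_1<\overline w_1(g_{a,b})+e$. By Lemma 1, it contains a game $x_{a,b}$ at which $\Psi$ is single-valued and $\underline w_1(x_{a,b})>\overline w_1(g_{a,b})-e$. The open sets
$$W_a=\{a':g_{a',b}\in U_{a,b}\text{ for all }b\}$$
cover her action set. Take a finite subcover $W_{a^1},\dots,W_{a^J}$. By perfectness, we can pick distinct points $d^j\in W_{a^j}$. Choose closed neighborhoods $N_j$ of these points inside disjoint open sets $N_j^+\subseteq W_{a^j}$.

Modify $g$ on $N_j^+$, by convex interpolation, so that the continuation game after $(a,b)$ is $x_{a^j,b}$ for all $a\in N_j$. Then give player 1 a continuous bonus, with values in $[0,3e]$, that equals $3e$ at each $d^j$ and vanishes outside $\bigcup_jN_j$. The new game is within $5e$ of $g$. After actions in $\bigcup_jN_j$, the correspondence $\Psi$ is single-valued. For any other action, there is a $j$ such that its continuation game lies in $U_{a^j,b}$ for every $b$, and so $d^j$ beats it. Thus the new game lies in $O_k$.

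Because $H_1$ is a singleton, $R=\bigcap_kO_k$ is large. Let $\Psi_1=V[G\times\Omega,\Psi]$, and take $g\in R$ and $(\sigma,v)\in\mathcal E[G\times\Omega,\Psi](g)$. Suppose $a'$ beats $a$. By semicontinuity, $a'$ strictly dominates every action in some fixed open neighborhood of $a$, in every $\delta$-test with $\delta$ small. Since $\sigma$ is a limit of Nash equilibria of such tests, $a$ is outside the support of $\sigma_1$.

Therefore $\Psi(g_{a,b})$ is a singleton for every $a$ in that support and every $b$. Let $\omega$ be a Borel selection of $\Psi$ that is worst for player 1. By Lemma 2(ii), $\sigma$ is a Nash equilibrium with payoff $v$ of $(a,b)\mapsto\omega(g_{a,b})$. A Borel choice of $\sigma$ as a function of $(g,v)$ completes the proof. ∎

*Proof of Theorem 1.* If $T<\infty$, start with $\Psi_{T+1}(c)=\{c\}$. If $T=\infty$, start by applying Proposition 2(ii) to a tail of rich periods. Then move backward through the finitely many remaining periods. In period $t$, use Lemma 1 to replace $\Psi_{t+1}$ by a minimal value correspondence inside it. Any enforcement of $\Psi_{t+1}$ already obtained is preserved, by restricting the enforcing maps. Proposition 2(i) or Proposition 3 now gives a $\Psi_t$ that $\Psi_{t+1}$ enforces on a large set. The theorem follows from Proposition 1. ∎

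### A.3. Proofs for Section 4

*Proof of Theorem 2.* Let $\tilde u$ be within $\varepsilon$ of $u$ in the $C^2$ norm, for each value of $(c,d)$. We take $\varepsilon$ small, and all constants in the $O(\varepsilon)$ terms below are absolute.

We first choose the subgame. At $a=0$ and each $b\in\{-1,1\}$, impose five conditions under $\tilde u$. Player C is indifferent between her actions for each $d$, player D is indifferent between his for each $c$, and player A is indifferent between $(c,d)=(1,1)$ and $(-1,-1)$. These ten equations take the form $2h+R(h)=0$, where $R$ is continuous and $|R|\le2\varepsilon$. Brouwer's theorem gives a solution with $|h|\le\varepsilon$. Fix this $h$, and suppose the subgame after it has an equilibrium.

Next, consider the last period. For either action of the other player, the gain to C or D from playing $1$ rather than $-1$ is $2(a+b^3-b)$ plus an error. The error has derivatives of size $O(\varepsilon)$ and vanishes at $(a,b)=(0,\pm1)$. So the gain is strictly increasing in $a$. For $b\in[\frac12,1)$, we have $b^3-b\le-\frac34(1-b)$, whereas the error at $a=0$ is $O(\varepsilon)(1-b)$. So the gain at $a=0$ is negative for these $b$. Symmetrically, it is positive for $b\in(-1,-\frac12]$. Strict dominance gives three facts.

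- If $b=\pm1$ and $a\ne0$, then $c=d=\operatorname{sign}a$.
- If $b\in[\frac12,1)$ and $a\le0$, then $c=d=-1$.
- If $b\in(-1,-\frac12]$ and $a\ge0$, then $c=d=1$.

We now show that B uses only $b=\pm1$. An action with $|b|<\frac12$ pays at most $\frac{13}4+O(\varepsilon)$, whereas $b=1$ pays at least $6-O(\varepsilon)$. For $b\in[\frac12,1]$, his payoff is strictly increasing in each of $b$, $c$, and $d$. If $a>0$, then $b=1$ induces his best continuation. If $a\le0$, then every $b\in[\frac12,1)$ induces his worst. In both cases, $b=1$ is strictly better than every $b\in[\frac12,1)$. For $b\in[-1,-\frac12]$, his payoff is strictly decreasing in each of $b$, $c$, and $d$. The same reasoning shows that $b=-1$ is strictly better than every $b\in(-1,-\frac12]$.

Let $\beta$ be the mean of B's action. Player A's payoff from $a\ne0$ is
$$W(a)=1-a\beta-a^2-\tfrac12|a|+\text{error},$$
where the error is $O(\varepsilon)$ in the $C^2$ norm on each side of zero. By our choice of $h$, the function $W$ extends continuously to $a=0$. It is strictly concave on each side, and
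$$W'(0^-)=-\beta+\tfrac12+O(\varepsilon)\;>\;-\beta-\tfrac12+O(\varepsilon)=W'(0^+).$$
So $W$ is strictly concave on $[-1,1]$. Her actual payoff from $a=0$ is at most $W(0)$, with equality only if $c=d$ with probability one. She must therefore play the unique maximizer $a^*$ of $W$, and earn $W(a^*)$.

If $a^*>0$, then B earns $10$ from $b=1$ and $7$ from $b=-1$, up to $O(\varepsilon)$. So $\beta=1$ and $W'(0^+)<0$, a contradiction.

If $a^*<0$, the corresponding payoffs are $6$ and $9$. So $\beta=-1$ and $W'(0^-)>0$, a contradiction.

If $a^*=0$, then $|\beta|\le\frac12+O(\varepsilon)$, so B uses both actions. After each of them, $c=d$ with probability one. Because C and D mix independently, both continuations are pure. Up to $O(\varepsilon)$, player B then earns $6$ or $10$ from $b=1$, and $7$ or $9$ from $b=-1$. So he is not indifferent, a contradiction.

The subgame after $h$ therefore has no equilibrium, and neither does $\tilde u$. ∎
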